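\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Est}{\textsf{Estimate}}
\newcommand{\Find}{\textsf{Find-Candidates}}

\title{Approximate Counting of Cycles Without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Even and Vassilevska Williams [ICALP'24] showed that, for constants $h\ge3$ and $\eps>0$, the number $t$ of $h$-cycles in an $n$-vertex directed graph can be $(1\pm\eps)$-approximated in time
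\[
\tO\big(\MM(n,\,n/t^{1/(h-2)},\,n)\big),
\]
where $\MM(a,b,c)$ is the cost of an $a\times b$ by $b\times c$ matrix product. We give a short proof of this theorem. Every vertex draws one geometric random \emph{level}. The levels define a standard unbiased estimator that reads the cycle counts of only a few vertices. A telescoping product shows that each of these vertices lies on a cycle of high total level, which lets us find it by rectangular matrix multiplication. The algorithm is a single loop and never separates heavy vertices from light ones. Its dependence on the precision is $\eps^{-2}$.
\end{abstract}

\section{Introduction}

Counting the copies of a small pattern is a basic task in graph algorithms, and cycles are among the first patterns on which new methods are tried. Matrix multiplication counts the triangles of an $n$-vertex graph exactly in $n^{\omega+o(1)}$ time \cite{IR78}, and color-coding extends this bound to detecting cycles of any fixed length \cite{AYZ95}. When an approximation suffices and the number $t$ of copies is large, one can do better. T\v{e}tek \cite{Tet22} approximated the number of triangles in $n^{\omega+o(1)}/t^{\omega-2}$ time. Censor-Hillel, Even and Vassilevska Williams \cite{CEV24} improved this to $\tO(\MM(n,n/t,n))$, extended the result to directed $h$-cycles, and proved a matching lower bound under a hypothesis on unbalanced triangle detection.

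The same authors later gave a general reduction from output-sensitive approximate counting to detection \cite{CEV25}, extending a theorem of Dell, Lapinskas and Meeks \cite{DLM22}. With Wallheimer, they refined their sampling method to detect induced diamonds \cite{CEVW26}.

The counting algorithms of \cite{Tet22,CEV24,CEV25} follow one plan. They identify the \emph{heavy} vertices, which lie in many copies, and estimate the number of copies that meet them. They then delete these vertices, subsample the rest, and recurse. Most of the work in the proofs goes into carrying out this plan, which suggests the following question.

\begin{center}
\emph{Can the optimal running time be reached without recursion\\ and without identifying the heavy vertices?}
\end{center}

\subsection{Our Contribution}

We show that it can. For constant $\eps$, the following is the main theorem of \cite{CEV24}.

\begin{theorem}[Estimating the Number of $h$-Cycles]\label{thm:main}
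Fix an integer $h\ge3$. There is a randomized algorithm that takes an $n$-vertex directed graph $G$ and $\eps\in(0,1/2]$ and has the following guarantee, where $t$ is the unknown number of $h$-cycles in $G$. With probability at least $1-1/n^2$, it returns a value $\hat t$ with $(1-\eps)t\le\hat t\le(1+\eps)t$ within time
\[
\tO\big(\eps^{-2}\cdot\MM(n,\,n/t^{1/(h-2)},\,n)\big).
\]
\end{theorem}

In running times, $t=0$ is read as $t=1$. The theorem covers undirected graphs too, since replacing each edge by two opposite arcs doubles $t$. The analysis in \cite{CEV24} states a factor $\eps^{-3}$ where we have $\eps^{-2}$, but our main contribution is the proof. It uses only two outside facts: the Chernoff bound, and the symmetry and convexity of the matrix multiplication exponent. Table~\ref{tab:compare} shows what replaces each part of the earlier argument.

\begin{table}[ht]
\centering\small
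\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
\textbf{Task} & \textbf{In \cite{CEV24}} & \textbf{Here}\\
\midrule
Concentration & Recursion of logarithmic depth, with a second-moment bound at each step & A Chernoff bound for a sum of independent terms (Lemma~\ref{lem:conc})\\[3pt]
Finding vertices & A two-sided heaviness test, analyzed by induction on $h$ over auxiliary graphs & A telescoping product (Lemma~\ref{lem:key})\\[3pt]
Double counting & A separate estimator for each number of heavy vertices on a cycle & Does not arise\\
\bottomrule
\end{tabularx}
\caption{The two proofs side by side.}\label{tab:compare}
\end{table}

\subsection{Technical Overview}

Color-coding reduces the problem to a graph with layers $V_1,\dots,V_h$ in which every $h$-cycle visits the layers in order. The number of cycles is then $\sum_{v\in V_1}d(v)$, where $d(v)$ counts the cycles through $v$. A single $d(v)$ can be computed exactly in $O(n^2)$ time. So the only question is which vertices to look at.

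\paragraph{I. The Estimator.}
We would like to sample $v$ with probability about $\min\{1,d(v)/2^k\}$, for a threshold $2^k$ somewhat below the total. Such a sample is small and gives a good estimate of the sum, however uneven the values $d(v)$ are. To define it, give each vertex a level $\ell(v)$ with $\Pr[\ell(v)\ge j]=2^{-j}$, and \emph{select} $v\in V_1$ if $2^{\ell(v)}d(v)\ge2^k$. This rule seems to require knowing every $d(v)$.

\paragraph{II. Finding the Selected Vertices.}
The levels in the other layers supply the missing information. Among the cycles through $v$, there is very likely one, $(v,v_2,\dots,v_h)$, for which $2^{\ell(v_2)+\dots+\ell(v_h)}$ is at least $d(v)$, up to a polylogarithmic factor. Hence a selected vertex lies on a cycle whose levels add up to almost $k$. This condition does not mention $d(v)$, and few vertices satisfy it. We list all of them, compute their counts exactly, and apply the selection rule. A vertex listed unnecessarily costs time but causes no error.

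\paragraph{III. The Running Time.}
Cycles of total level at least $r$ are covered by polylogarithmically many subgraphs. Each keeps a $2^{-j_i}$ fraction of layer $i$, where $\sum_i j_i=r$. We search each subgraph by matrix products that start from its most sparsely sampled layer.

\paragraph{Sources of the Ideas.}
The estimator in Part I is the threshold sampling of Duffield, Lund and Thorup \cite{DLT05}, a Horvitz--Thompson estimator \cite{HT52}. Geometric levels go back to Flajolet and Martin \cite{FM85}. Rescaling terms at random and recovering the large ones is the idea of precision sampling \cite{AKO11}. Sampling different layers at different rates appears in the coarse estimators of \cite{BHR+20,DLM22,BBGM24}. The subgraphs and matrix products in Part III are those of \cite{CEV24}. Lemma~\ref{lem:key} plays the role of the sampling lemmas of \cite{DLM22,CEV24,CEV25}, which also proceed one layer at a time. The step we add is to use the same levels both to define the estimator and to find its sample. This is what removes the heavy-vertex machinery.

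\paragraph{Roadmap:}
Section~\ref{sec:template} gives the estimation template for layered graphs, in terms of one black box. Section~\ref{sec:cycles} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:find} implements the black box.

\subsection{Preliminaries}

Logarithms are in base $2$. Hidden constants may depend on $h$, and $\tO$ hides powers of $\log n$. We write $(1\pm\delta)x$ for the interval $[(1-\delta)x,(1+\delta)x]$. We assume $n\ge h$, as otherwise $t=0$. We also assume $\eps\ge n^{-h}$, as otherwise exhaustive search is fast enough. All counts then have $O(\log n)$ bits.

\begin{definition}[Matrix Multiplication]
$\MM(a,b,c)$ is the time to multiply an $a\times b$ matrix by a $b\times c$ matrix, with integer entries of $O(\log n)$ bits. Dimensions are rounded up, so $\MM(n,b,n)\ge n^2$ for all $b>0$. The exponent of the $n^x\times n^y$ by $n^y\times n^z$ product is $\omega(x,y,z)$.
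\end{definition}

By padding and by cutting into blocks, $\MM$ is monotone, and enlarging one dimension by a factor $g\ge1$ increases it by a factor $O(g)$. As in \cite{CEV24}, we identify $\MM(n^x,n^y,n^z)$ with $n^{\omega(x,y,z)}$. This convention absorbs the $n^{o(1)}$ in the definition of the exponent. We need it only in Claim~\ref{clm:balance}, to compare products of different shapes, and \cite{CEV24} uses it for the same comparison. All other losses are polylogarithmic.

\begin{theorem}[Lotti and Romani \cite{LR83}]\label{thm:convex}
The function $\omega(x,y,z)$ is convex on $[0,\infty)^3$ and is invariant under permuting its arguments.
\end{theorem}

\begin{theorem}[Chernoff Bound]\label{thm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,B]$. For $M\ge\E[X]$ and $\delta\in(0,1]$,
\[
\Pr\big[\,|X-\E[X]|>\delta M\,\big]\le2\exp\big(-\delta^2M/(3B)\big).
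\]
\end{theorem}

This form follows from Bernstein's inequality \cite[Chapter~2]{BLM13}, because $\mathrm{Var}[X]\le BM$.

\section{The Sampling Template}\label{sec:template}

Throughout this section, $H$ is a fixed \emph{layered} graph. Its vertices are partitioned into $V_1,\dots,V_h$, and each edge goes from some $V_i$ to $V_{i+1}$, with indices taken modulo $h$. A \emph{cycle} is an $h$-cycle of $H$, written $(v_1,\dots,v_h)$ with $v_i\in V_i$. Let $m$ be the number of cycles, and let $d(v_1,\dots,v_i)$ be the number that begin with $v_1,\dots,v_i$. In particular, $m=\sum_{v\in V_1}d(v)$.

We use the parameters
\[
\delta=\eps/3,\qquad L=\Theta(\log n),\qquad K=\lceil L/\delta^2\rceil,\qquad k_0=\lceil h\log n\rceil .
\]
Here $L$ is a power of two, and $L/\log n$ exceeds a sufficiently large constant depending on $h$.

\paragraph{Levels.}
Each vertex $u$ independently flips a fair coin until the first tail. Its \emph{level} $\ell(u)$ is the number of heads. Thus $\Pr[\ell(u)\ge j]=2^{-j}$ for integers $j\ge0$, and so
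\begin{equation}\label{eq:level}
\Pr\big[2^{\ell(u)}\ge z\big]\ge\min\{1,\,1/(2z)\}\qquad\text{for every real }z>0 .
\end{equation}
The level of a cycle is the sum of the levels of its vertices.

\begin{mdframed}
\textbf{Black Box: $\Find(r)$.}\\
\textbf{Input:} The graph $H$, its levels, and an integer $r\ge0$.\\
\textbf{Output:} The set $Q_r$ of vertices of $V_1$ that lie on a cycle of level at least $r$.
\end{mdframed}

\paragraph{The $\Est$ Algorithm.}
For an integer $k\ge0$, define the set of \emph{selected} vertices
\[
S_k=\{v\in V_1: 2^{\ell(v)}d(v)\ge2^k\}.
\]
A vertex with $d(v)>0$ is selected with probability $p_k(v)=\min\{1,2^{\lfloor\log d(v)\rfloor-k}\}$. Let
\[
X_k=\sum_{v\in S_k}\frac{d(v)}{p_k(v)} .
\]
Then $\E[X_k]=m$, and $X_0=m$ always. The algorithm lowers $k$ until the estimate is large compared with $2^k$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\Est(H)$}\label{alg:est}
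Draw the level of every vertex\;
\For{$k=k_0,k_0-1,\dots,0$}{
  $r\gets\max\{0,\,k-(h-1)\log L\}$\;
  $Q_r\gets\Find(r)$\;
  Compute $d(v)$ exactly for every $v\in Q_r$\;
  $X\gets\sum_{v\in Q_r\cap S_k}d(v)/p_k(v)$\;
  \lIf{$X\ge2K\cdot2^k$ or $k=0$}{\Return $X$}
}
\end{algorithm}

\begin{lemma}[Guarantees for $\Est$]\label{lem:est}
With probability at least $1-(2k_0+h|V_1|)e^{-L/6}$, the algorithm returns a value in $(1\pm\delta)m$, and it does not continue past any iteration $k$ with $4K\cdot2^k\le m$.
\end{lemma}

This rests on two lemmas. The first says that $X_k$ is accurate. The second will imply that the algorithm sees all of $S_k$.

\begin{lemma}[Concentration]\label{lem:conc}
For each $k$, with probability at least $1-2e^{-L/6}$,
\begin{equation}\label{eq:conc}
|X_k-m|\le\delta\cdot\max\{m,\,K\cdot2^k\}.
\end{equation}
\end{lemma}

\begin{lemma}[Cycles of High Level]\label{lem:key}
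Let $v_1\in V_1$ have $d(v_1)>0$. With probability at least $1-he^{-L/2}$, there is a cycle $(v_1,v_2,\dots,v_h)$ with
\[
2^{\ell(v_2)+\dots+\ell(v_h)}\ge d(v_1)/L^{h-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:est} using Lemmas~\ref{lem:conc} and~\ref{lem:key}]
By a union bound, with the stated probability \eqref{eq:conc} holds for all $1\le k\le k_0$, and the cycle of Lemma~\ref{lem:key} exists for every vertex of $V_1$ with $d(v)>0$. Assume this is the case.

If $v\in S_k$, then its cycle has level at least
\[
\log\big(2^{\ell(v)}d(v)/L^{h-1}\big)\ge k-(h-1)\log L .
\]
Levels are nonnegative, so $v\in Q_r$. Hence $S_k\subseteq Q_r$, and iteration $k$ computes $X=X_k$.

If the algorithm returns at $k=0$, its output is exactly $m$. Suppose it returns at $k>0$. Then $m\ge K2^k$, since otherwise \eqref{eq:conc} would give $X_k<2K2^k$. Now \eqref{eq:conc} gives $X_k\in(1\pm\delta)m$.

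Finally, if $4K2^k\le m$, then $X_k\ge(1-\delta)m\ge2K2^k$. So the algorithm returns if it reaches iteration $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Vertices with $p_k(v)=1$ contribute a constant to $X_k$. The others contribute independent terms in $[0,2^{k+1}]$, with total mean at most $m$. Apply Theorem~\ref{thm:chernoff} to these terms with $B=2^{k+1}$ and $M=\max\{m,K2^k\}$. The failure probability is at most $2e^{-\delta^2K/6}\le2e^{-L/6}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We choose $v_2,\dots,v_h$ in order, and reveal the levels in $V_i$ only when choosing $v_i$. Suppose that $v_1,\dots,v_{i-1}$ have been chosen and $D=d(v_1,\dots,v_{i-1})>0$. For $u\in V_i$, let $D_u=d(v_1,\dots,v_{i-1},u)$, so that $\sum_uD_u=D$. Call $u$ \emph{good} if $2^{\ell(u)}D_u\ge D/L$.

The levels in $V_i$ are independent of all earlier choices. By \eqref{eq:level}, each $u$ is good independently with probability at least $\min\{1,LD_u/(2D)\}$. So the probability that no vertex is good is at most
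\[
\prod_{u\in V_i}\exp\Big(-\frac{LD_u}{2D}\Big)=e^{-L/2}.
\]
If some vertex is good, let $v_i$ be the first one. Then $d(v_1,\dots,v_i)>0$ and
\[
2^{\ell(v_i)}\ge\frac1L\cdot\frac{d(v_1,\dots,v_{i-1})}{d(v_1,\dots,v_i)} .
\]
All $h-1$ steps succeed with probability at least $1-he^{-L/2}$. In that case $(v_1,\dots,v_h)$ is a cycle, so $d(v_1,\dots,v_h)=1$. Multiplying the last inequality over $i=2,\dots,h$ gives the lemma.
\end{proof}

\section{Application: Estimating the Number of $h$-Cycles}\label{sec:cycles}

Let $G$ be the input graph. We build $H$ by color-coding \cite{AYZ95}. Take $R=h^{h-1}K$ disjoint copies of $G$, and give every vertex of every copy an independent uniform color from $\{1,\dots,h\}$. Let $V_i$ be the set of vertices of color $i$, and keep only the edges from $V_i$ to $V_{i+1}$.

An $h$-cycle of $G$ survives in a given copy under exactly $h$ of the $h^h$ colorings of its vertices. So $m$ is a sum of $R$ independent variables in $[0,t]$, and $\E[m]=Rt/h^{h-1}=Kt$. By Theorem~\ref{thm:chernoff} (or trivially, if $t=0$),
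\begin{equation}\label{eq:color}
\Pr\big[m\in(1\pm\delta)Kt\big]\ge1-2e^{-L/3}.
\end{equation}

Each $d(v)$ can be computed in $O(n^2)$ time. Indeed, it is the $(v,v)$ entry of the $h$-th power of the adjacency matrix of $v$'s copy in $H$, and this entry takes $h$ matrix--vector products. The cost of the black box is given by the next lemma, which we prove in Section~\ref{sec:find}.

\begin{lemma}\label{lem:find}
Fix the coloring and an integer $0\le r\le k_0$. In expectation over the levels, $|Q_r|=\tO(m/2^r)$, and $\Find(r)$ takes time $\tO\big(R\cdot\MM(n,n/2^{r/(h-2)},n)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:find}]
A \emph{run} builds $H$ and outputs $\Est(H)/K$. Call it \emph{successful} if the events in \eqref{eq:color} and Lemma~\ref{lem:est} both hold. Since $|V_1|\le Rn=n^{O(h)}$, our choice of $L$ makes a run successful with probability at least $1-n^{-4}$. A successful run outputs a value between $(1-\delta)^2t$ and $(1+\delta)^2t$, and hence in $(1\pm\eps)t$.

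\emph{The time of one run.} Let $k^*$ be the largest integer with $2^{k^*}\le\max\{1,t/8\}$. Then $0\le k^*\le k_0$. If $k^*>0$, a successful run has $4K2^{k^*}\le Kt/2\le m$. So every successful run halts by the end of iteration $k^*$.

In the iterations $k\ge k^*$ we have $2^r\ge2^{k^*}/L^{h-1}\ge\max\{1,t\}/(16L^{h-1})$. By Lemma~\ref{lem:find} and $\E[m]=Kt$, such an iteration has $\tO(K)$ candidates in expectation, each costing $O(n^2)$ time. Its call to $\Find$ takes expected time $\tO(R\cdot\MM(n,n/t^{1/(h-2)},n))$. Building $H$ and drawing the levels take expected time $O(Rn^2)$. Since $K,R=\tO(\eps^{-2})$, the setup and all of the iterations $k_0,\dots,k^*$ have expected total time at most
\[
T=\tO\big(\eps^{-2}\cdot\MM(n,n/t^{1/(h-2)},n)\big).
\]
By Markov's inequality, a run halts within time $4T$ with probability at least $3/4-n^{-4}\ge1/2$.

\emph{Amplification.} Execute $\lceil3\log n\rceil$ independent runs, one step of each in turn, and return the first answer produced. This needs no knowledge of $t$ or $T$. Except with probability $\lceil3\log n\rceil n^{-4}+n^{-3}\le n^{-2}$, all runs are successful and at least one halts within $4T$ of its own steps. The answer is then correct and is returned in $O(T\log n)$ time.
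\end{proof}

\section{Implementing the $\Find$ Black Box}\label{sec:find}

Let $J_r$ be the set of vectors $j=(j_1,\dots,j_h)$ of nonnegative integers with sum $r$. Note that $|J_r|\le(r+1)^{h-1}=\tO(1)$. For $j\in J_r$, let $H_j$ be the subgraph of $H$ induced by the vertices $u\in V_i$ with $\ell(u)\ge j_i$, for $i=1,\dots,h$.

\begin{claim}\label{clm:box}
Fix $j\in J_r$ and one of the $R$ copies. The vertices of $V_1$ in this copy that lie on a cycle of $H_j$ can be found in expected time $O\big(\MM(n,n/2^{r/(h-2)},n)\big)$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:find} using Claim~\ref{clm:box}]
A cycle has level at least $r$ if and only if it lies in $H_j$ for some $j\in J_r$. So we obtain $Q_r$ by applying Claim~\ref{clm:box} to every $j$ and every copy, which gives the time bound. A fixed cycle lies in a fixed $H_j$ with probability $2^{-r}$, and it has one vertex in $V_1$. Hence $\E[|Q_r|]\le|J_r|\cdot m/2^r$.
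\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:box}]
Let $U_i$ be layer $i$ of $H_j$ within the given copy, and let $A_i$ be the $U_i\times U_{i+1}$ adjacency matrix. Choose $s$ with $j_s$ largest, and choose $s'\ne s$ so that $1\in\{s,s'\}$. With indices modulo $h$, compute
\[
P=A_sA_{s+1}\cdots A_{s'-1}\ \text{ from left to right},\qquad
P'=A_{s'}A_{s'+1}\cdots A_{s-1}\ \text{ from right to left}.
\]
For $u\in U_s$ and $w\in U_{s'}$, the number of cycles of $H_j$ through both is $P[u,w]\cdot P'[w,u]$. Scanning these pairs identifies the required vertices of $U_1$. Apart from the multiplications, all of this takes $O(n^2)$ time.

There are $h-2$ multiplications. Each has dimensions $|U_s|,|U_i|,|U_{i+1}|$ in some order, where $s,i,i+1$ are distinct. For each layer $a$, let $n_a=\lceil n/2^{j_a}\rceil$. Then $\E[|U_a|]\le n_a$, so cutting $U_a$ into blocks of size at most $n_a$ gives at most $2$ blocks in expectation. Different layers are independent. Hence the multiplication splits into an expected number of at most $8$ products with dimensions $n_s,n_i,n_{i+1}$. By Claim~\ref{clm:balance}, each of them costs $O(\MM(n,n/2^{j_s+j_i+j_{i+1}},n))$. Finally, since $j_s$ is the largest coordinate,
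\[
r\le j_i+j_{i+1}+(h-2)j_s\le(h-2)(j_s+j_i+j_{i+1}),
\]
and the claim follows from the monotonicity of $\MM$.
\end{proof}

\begin{thebibliography}{CEVW26}\small

\bibitem[AKO11]{AKO11} A.~Andoni, R.~Krauthgamer and K.~Onak. Streaming algorithms via precision sampling. \emph{FOCS}, 2011. arXiv:1011.1263.

\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem[BBGM24]{BBGM24} A.~Bhattacharya, A.~Bishnu, A.~Ghosh and G.~Mishra. Faster counting and sampling algorithms using colorful decision oracle. \emph{ACM Trans. Comput. Theory}, 2024.

\bibitem[BHR+20]{BHR+20} P.~Beame, S.~Har-Peled, S.~Natarajan Ramamoorthy, C.~Rashtchian and M.~Sinha. Edge estimation with independent set oracles. \emph{ACM Trans. Algorithms}, 16(4), 2020.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

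\bibitem[CEV24]{CEV24} K.~Censor-Hillel, T.~Even and V.~Vassilevska Williams. Fast approximate counting of cycles. \emph{ICALP}, 2024. arXiv:2409.19292.

\bibitem[CEV25]{CEV25} K.~Censor-Hillel, T.~Even and V.~Vassilevska Williams. Output-sensitive approximate counting via a measure-bounded hyperedge oracle, or: How asymmetry helps estimate $k$-clique counts faster. \emph{STOC}, 2025. arXiv:2503.21655.

\bibitem[CEVW26]{CEVW26} K.~Censor-Hillel, T.~Even, V.~Vassilevska Williams and N.~Wallheimer. Witness-sensitive detection of induced diamonds. arXiv:2605.09006, 2026.

\bibitem[DLM22]{DLM22} H.~Dell, J.~Lapinskas and K.~Meeks. Approximately counting and sampling small witnesses using a colorful decision oracle. \emph{SIAM J. Comput.}, 51(4), 2022. arXiv:1907.04826.

\bibitem[DLT05]{DLT05} N.~Duffield, C.~Lund and M.~Thorup. Learn more, sample less: control of volume and variance in network measurement. \emph{IEEE Trans. Inf. Theory}, 51(5), 2005.

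\bibitem[FM85]{FM85} P.~Flajolet and G.~N.~Martin. Probabilistic counting algorithms for data base applications. \emph{J. Comput. Syst. Sci.}, 31(2), 1985.

\bibitem[HT52]{HT52} D.~G.~Horvitz and D.~J.~Thompson. A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.}, 47, 1952.

\bibitem[IR78]{IR78} A.~Itai and M.~Rodeh. Finding a minimum circuit in a graph. \emph{SIAM J. Comput.}, 7(4), 1978.

\bibitem[LR83]{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoret. Comput. Sci.}, 23, 1983.

\bibitem[T\v{e}t22]{Tet22} J.~T\v{e}tek. Approximate triangle counting via sampling and fast matrix multiplication. \emph{ICALP}, 2022. arXiv:2104.08501.

\end{thebibliography}

\appendix
\section{A Matrix Multiplication Tool}

The following comparison also appears in \cite{CEV24}. We derive it directly from convexity.

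\begin{claim}\label{clm:balance}
For all reals $a,b,c\ge1$, we have $\MM(n/a,n/b,n/c)=O\big(\MM(n,n/(abc),n)\big)$.
\end{claim}

\begin{proof}
The case $abc=1$ is trivial. If $abc\ge n$, the naive algorithm takes $O(n^2)$ time: either some dimension rounds up to $1$, or the product of the dimensions is $O(n^3/(abc))$. Otherwise write $(a,b,c)=(n^x,n^y,n^z)$ and $\sigma=x+y+z\in(0,1)$. Then
\[
(1-x,1-y,1-z)=\frac x\sigma(1-\sigma,1,1)+\frac y\sigma(1,1-\sigma,1)+\frac z\sigma(1,1,1-\sigma),
\]
so Theorem~\ref{thm:convex} gives $\omega(1-x,1-y,1-z)\le\omega(1,1-\sigma,1)$.
\end{proof}

\end{document}
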